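# Amenability of arities and the weak Vopěnka principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucyshyn-Wright and Parker prove their structure–semantics adjunctions and monad–theory equivalences under the hypothesis that the subcategory of arities is amenable or strongly amenable. We determine when this hypothesis can be deleted. Over a base with a small dense subcategory, the weak Vopěnka principle implies that every small subcategory of arities in a complete or cocomplete enriched category is strongly amenable. Conversely, if the principle fails, the monad–theory equivalence fails for a finite subcategory of arities in a complete and cocomplete ordinary category. Without the principle, we prove that every bounded subcategory of arities is strongly amenable. This removes the eleuthericity hypothesis from their theorem and covers all locally bounded enriched categories.

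## 1. Introduction

Fix a Grothendieck universe $V_\delta$. The words *set*, *small* and *ordinal* refer to it, and classes are its subsets. Throughout, $\mathcal V$ is a locally small, complete and cocomplete symmetric monoidal closed category.

We use the terminology of [LP]. A *subcategory of arities* is a full dense sub-$\mathcal V$-category $j:\mathcal J\hookrightarrow\mathcal C$. The *nerve* of an object $A$ is $NA=\mathcal C(j-,A)$. A *pretheory* is an identity-on-objects $\mathcal V$-functor $\tau:\mathcal J^{op}\to\mathcal T$. It is a *theory* if each $\mathcal T(J,\tau-)$ is isomorphic to a nerve. A *$\mathcal T$-algebra* is an object $A\in\mathcal C$ with a $\mathcal V$-functor $F:\mathcal T\to\mathcal V$ such that $F\tau=NA$.

A pretheory is *admissible* if the forgetful $\mathcal V$-functor $U^{\mathcal T}:\mathcal T\text{-Alg}\to\mathcal C$ has a left adjoint. The subcategory $\mathcal J$ is *amenable* if every theory is admissible, and *strongly amenable* if every pretheory is admissible.

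### 1.1 Previous results

**Theorem** (Lucyshyn-Wright and Parker [LP, Theorem 2.1]). *If $\mathcal J$ is amenable, there is an idempotent structure–semantics adjunction for theories, and theories are equivalent to $\mathcal J$-nervous $\mathcal V$-monads, compatibly with algebras.*

*If $\mathcal J$ is small and strongly amenable, the adjunction extends to pretheories, and there is an idempotent adjunction between pretheories and all $\mathcal V$-monads. If also $\mathcal C$ is complete, then pretheories, theories and nervous monads have small algebraic colimits.*

The scope of this theorem depends on knowing when its hypothesis holds. The best sufficient conditions I know of are the following.

- **(K1)** If $\mathcal V$ and $\mathcal C$ are locally presentable, every small $\mathcal J$ is strongly amenable (Bourke and Garner [BG]).
- **(K2)** Every *eleutheric* $\mathcal J$ is amenable [LP, 2.2(1)]. Eleutheric means that every $\mathcal V$-functor $\mathcal J\to\mathcal C$ has a pointwise left Kan extension along $j$ that is preserved by all $\mathcal C(J,-)$.
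- **(K3)** If $\mathcal C$ has a suitable factorization system that is proper or cowellpowered, every $\mathcal J$ contained in a bounded and eleutheric subcategory of arities is strongly amenable ([LP23], [LP, 2.2(2)]).
- **(K4)** Suppose $\mathcal V$ is locally bounded and $\mathcal C$ is *sketchable*, that is, equivalent to the $\mathcal V$-category of $\Phi$-continuous $\mathcal V$-functors $\mathfrak T\to\mathcal V$ for a class $\Phi$ of small weights and a small $\Phi$-complete $\mathfrak T$. Then every small $\mathcal J$ is strongly amenable [LP, 2.2(3)].

Later work uses these conditions or assumes amenability [P, L26]. Arkor and McDermott [AM] prove a nerve theorem for *relative* monads with arbitrary dense root, and deduce ordinary monadicity in the locally presentable case. I know of no earlier example of a non-amenable subcategory of arities.

### 1.2 New results

A *graph* is a set with a binary relation. The *weak Vopěnka principle* (WVP) says that there is no sequence of graphs $(G_\alpha)_{\alpha\in\mathrm{Ord}}$ having exactly one homomorphism $G_\beta\to G_\alpha$ when $\beta\ge\alpha$ and none when $\beta<\alpha$. Wilson showed that WVP holds exactly when $\delta$ is a Woodin cardinal, and that it is strictly weaker than Vopěnka's principle [W1, W2].

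Consider the following properties of a small $\mathcal J$. By [LP, §§4–5], all five hold when $\mathcal J$ is strongly amenable and $\mathcal C$ is complete.

- **(a)** $\mathcal J$ is amenable; equivalently, the algebras of every theory are monadic over $\mathcal C$.
- **(b)** The functor $\mathsf t$ sending a monad to its Kleisli theory has a left adjoint.
- **(c)** $U^{\mathcal T}$ is $\mathcal J$-tractable for every pretheory $\mathcal T$. This is needed to state the structure–semantics adjunction for pretheories.
- **(d)** Theories are reflective in pretheories.
- **(e)** The category of theories has binary coproducts.

**Theorem A.** *The following are equivalent.*

1. *WVP holds.*
2. *Whenever $\mathcal V_0$ has a small dense subcategory and $\mathcal C$ is a complete or cocomplete $\mathcal V$-category, every small subcategory of arities in $\mathcal C$ is strongly amenable. Hence all conclusions of [LP, Theorem 2.1] hold for it.*
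3. *For $\mathcal V=\mathbf{Set}$, every finite subcategory of arities in a complete and cocomplete category has at least one of the properties (a)–(e).*

The next theorem does not use WVP. Let $(\mathcal E_{\mathcal V},\mathcal M_{\mathcal V})$ be an orthogonal factorization system on $\mathcal V_0$. Let $\mathcal X$ be a cocomplete and cotensored $\mathcal V$-category with an orthogonal factorization system $(\mathcal E,\mathcal M)$ on $\mathcal X_0$ such that:

- **(F1)** $W\otimes e\in\mathcal E$ and $\varepsilon\otimes K\in\mathcal E$ for all $W\in\mathcal V$, $e\in\mathcal E$, $\varepsilon\in\mathcal E_{\mathcal V}$ and $K\in\mathcal X$;
- **(F2)** every family, possibly large, of $\mathcal E$-morphisms with common domain has a wide pushout.

These conditions are part of the standing assumptions of (K3); see [LP, 6.2.1].

Let $\alpha$ be a regular cardinal. An object $B$ is *$\alpha$-bounded* if, for every small $\alpha$-filtered cocone $(A_i\to A)$ of $\mathcal M$-morphisms with $\operatorname{colim}A_i\to A$ in $\mathcal E$, the map $\operatorname{colim}\mathcal X(B,A_i)\to\mathcal X(B,A)$ lies in $\mathcal E_{\mathcal V}$. It is *bounded* if this holds for some $\alpha$. For a class $\Sigma$ of morphisms, $\Sigma^\perp$ is the full subcategory of objects $A$ with $\mathcal X(s,A)$ invertible for all $s\in\Sigma$.

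**Theorem B.** *Let $\Sigma$ be a set of morphisms between bounded objects of $\mathcal X$, let $\Sigma'\subseteq\mathcal E$ be any class, and put $\mathcal C=(\Sigma\cup\Sigma')^\perp$. Every small subcategory of arities in $\mathcal C$ whose objects are bounded in $\mathcal X$ is strongly amenable. In particular:*

1. *Every bounded subcategory of arities in $\mathcal X$ is strongly amenable.*
2. *If $\mathcal V$ is locally bounded, every small subcategory of arities in every locally bounded $\mathcal V$-category is strongly amenable.*

Thus eleuthericity, properness and cowellpoweredness can all be removed from (K3). Theorem B also contains (K1) and (K4). Section 6 gives, when Vopěnka's principle fails, a category to which Theorem B applies and in which none of (K1)–(K4) applies to any small $\mathcal J$.

Finally, the restrictions on $\mathcal V$ and $\mathcal J$ in Theorem A(2) are needed whether or not WVP holds.

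**Theorem C.**

1. *Let $\mathcal V$ be the locally bounded cartesian closed category of compactly generated spaces. There is a finite subcategory of arities in a complete and cocomplete $\mathcal V$-category for which all of (a)–(e) fail.*
2. *There is a large, non-amenable subcategory of arities in $\mathbf{Set}^4$.*

Taking both left classes to be the isomorphisms, part 1 also shows that boundedness cannot be omitted from Theorem B.

**Sources of the methods.** The proof of Theorem B adapts the transfinite constructions of Freyd and Kelly ([FK], [K80], [K82, Chapter 6]). The counterexamples use two reflective subcategories with non-reflective intersection. That phenomenon is due to Adámek, Rosický and Trnková [AR88, TAR], who also obtained non-reflective subcategories from a failure of WVP [ART]. I claim no novelty for the phenomenon itself. We need pairs with additional properties and construct them directly.

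## 2. Preliminaries

For small $\mathcal J$, restriction $\tau^*:[\mathcal T,\mathcal V]\to[\mathcal J^{op},\mathcal V]$ preserves limits and colimits and has a left adjoint $\tau_!$. By [LP, 4.9], $\mathcal T$-Alg is equivalent over $\mathcal C$ to the full subcategory of $[\mathcal T,\mathcal V]$ on those $F$ for which $\tau^*F$ is isomorphic to a nerve. We use both descriptions.

A cotensor-preserving $\mathcal V$-functor with cotensored domain has a left adjoint as soon as its underlying functor does [K82, Theorem 4.85]. If $\mathcal C$ is cotensored, then $\mathcal T$-Alg is closed under cotensors in $[\mathcal T,\mathcal V]$, and $U^{\mathcal T}$ preserves them. This proves:

**Lemma 2.1.** *Let $\mathcal J$ be small and $\mathcal C$ cotensored. Then $\mathcal T$ is admissible if the ordinary functor underlying $U^{\mathcal T}$ has a left adjoint.*

We recall three constructions. None of them requires amenability.

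**Structure.** A $\mathcal V$-functor $G:\mathcal A\to\mathcal C$ is *$\mathcal J$-tractable* if the limits $\{\mathcal C(J,G-),G\}$ exist. It then has a theory $\operatorname{Str}G$, where
$$\operatorname{Str}G(J,K)=\mathcal C\big(K,\{\mathcal C(J,G-),G\}\big)$$
is the object of $\mathcal V$-natural transformations $\mathcal C(J,G-)\to\mathcal C(K,G-)$. Every $GA$ is a $\operatorname{Str}G$-algebra. If $G=U^{\mathcal T}$, the actions of $\mathcal T$ on its algebras give a morphism $\mathcal T\to\operatorname{Str}G$.

**Kleisli theories.** A $\mathcal V$-monad $\mathbb S$ has a theory $\mathsf t\mathbb S$ with $\mathsf t\mathbb S(J,K)=\mathcal C(K,SJ)$. Every $\mathbb S$-algebra is a $\mathsf t\mathbb S$-algebra.

**Endomorphisms.** If $\mathcal C$ is cotensored, each $B\in\mathcal C$ has a theory
$$\operatorname{End}(B)(J,K)=[\mathcal C(J,B),\mathcal C(K,B)]\cong\mathcal C\big(K,B^{\mathcal C(J,B)}\big).$$
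The $\mathcal T$-algebra structures on $B$ are the morphisms $\mathcal T\to\operatorname{End}(B)$. The object $B$ is an algebra for its endomorphism monad $\langle B,B\rangle=B^{\mathcal C(-,B)}$. The resulting morphism $\mathsf t\langle B,B\rangle\to\operatorname{End}(B)$ is the displayed isomorphism.

## 3. WVP implies strong amenability

We prove (1)⇒(2) of Theorem A. We use the following theorem ([ART], [AR94, Theorem 6.22]): *under WVP, every full subcategory of a locally presentable category that is closed under limits is reflective.*

If $\mathcal C$ is cocomplete, the fully faithful $N$ has a left adjoint, so $\mathcal C$ is complete. We may therefore assume that $\mathcal C$ is complete. Fix a pretheory $\mathcal T$. Then $\mathcal T$-Alg is closed under limits in $[\mathcal T,\mathcal V]$.

Choose a small dense full subcategory $\mathcal G\subseteq\mathcal V_0$. Enlarging it preserves density, so we may assume it is closed under $\otimes$. Let $\Omega$ be the signature with sorts $(G,J)\in\operatorname{ob}\mathcal G\times\operatorname{ob}\mathcal J$ and the following unary operations:

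- $u^*:(G,J)\to(G',J)$ for each $u:G'\to G$ in $\mathcal G$;
- $t_*:(G,J)\to(G'\otimes G,K)$ for each $t:G'\to\mathcal T(J,K)$ with $G'\in\mathcal G$.

The category of $\Omega$-algebras is locally presentable. A $\mathcal V$-functor $F:\mathcal T\to\mathcal V$ gives an $\Omega$-algebra $\Gamma F$ with carriers $\mathcal V_0(G,FJ)$. Here $u^*$ is precomposition, and $t_*(x)$ is $t\otimes x$ followed by the action $\mathcal T(J,K)\otimes FJ\to FK$. The functor $\Gamma$ preserves limits.

It is also fully faithful. By density, a family of maps $\Gamma F\to\Gamma F'$ commuting with all $u^*$ comes from unique morphisms $f_J:FJ\to F'J$. Commutation with all $t_*$ says that the $\mathcal V$-naturality equation for $f$ holds after precomposition with every $t\otimes x$. These maps are jointly epic, because $\mathcal G$ is dense and $\otimes$ preserves colimits in each variable.

The essential image of $(\mathcal T\text{-Alg})_0$ under $\Gamma$ is therefore full and closed under limits, hence reflective. Consequently $(\mathcal T\text{-Alg})_0$ is reflective in $[\mathcal T,\mathcal V]_0$, say with reflector $R$. For $X\in\mathcal C$ and an algebra $F$ we have
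$$\operatorname{Hom}(R\tau_!NX,F)\cong\operatorname{Hom}(NX,\tau^*F)\cong\mathcal C_0(X,U^{\mathcal T}F).$$
By Lemma 2.1, $\mathcal T$ is admissible. ∎

The implication (2)⇒(3) is immediate.

## 4. The counterexamples

We prove (3)⇒(1) of Theorem A and Theorem C(1) together. There are two cases.

- **Discrete case.** $\mathcal V=\mathbf{Set}$, and $(G_\alpha)$ witnesses the failure of WVP.
- **Topological case.** $\mathcal V$ is the category of compactly generated spaces, with no separation axiom. Subsets carry the $k$-ification of the subspace topology.

### 4.1 Test objects

Let $\mathsf S$ be the finite category with objects $\mathsf m,\mathsf n,\mathsf a,\mathsf v,\mathsf e$, generated by
$$\iota:\mathsf m\to\mathsf m,\qquad z:\mathsf m\to\mathsf n,\qquad \mathsf a\rightrightarrows\mathsf n,\qquad \mathsf v\to\mathsf n,\qquad \mathsf e\rightrightarrows\mathsf v,$$
subject to $\iota^2=1$ and $z\iota=z$. Put $\mathcal P=[\mathsf S,\mathcal V]$.

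We call the elements of the five sorts *markers*, *nodes*, *arrows*, *vertices* and *edges*. Thus arrows join nodes, edges join vertices, each vertex or marker lies over a node, and $\iota$ is an involution on the markers.

For each ordinal $\alpha$ we define $D_\alpha\in\mathcal P$. Its nodes are the ordinals $\beta\le\alpha$, and it has a single marker, lying over $0$.

- In the discrete case, there is one arrow $\beta\to\gamma$ whenever $\beta<\gamma\le\alpha$. The vertices and edges form the disjoint union of the $G_\beta$ for $1\le\beta\le\alpha$, with $G_\beta$ lying over the node $\beta$.
- In the topological case, the nodes carry the order topology, which is compact Hausdorff. The arrows form a discrete space, with one arrow $\beta\to\beta+1$ for each $\beta<\alpha$. There are no vertices or edges.

There are inclusions $D_\alpha\to D_{\alpha'}$ for $\alpha\le\alpha'$. For $\lambda\ge1$, let $L_\lambda$ be $D_\lambda$ with one additional, isolated arrow $\lambda\to\lambda$. We call the $D_\alpha$ and $L_\lambda$ *test objects*.

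**Lemma 4.1.** *There is exactly one morphism $D_\alpha\to L_\lambda$, and it acts on nodes by $\beta\mapsto\min(\beta,\lambda)$. There is at most one morphism $L_\mu\to L_\lambda$, and there is one if $\mu\ge\lambda$.*

*Proof.* The stated map on nodes extends to a morphism. In the discrete case this uses the homomorphisms $G_\beta\to G_{\min(\beta,\lambda)}$.

Let $h:D_\alpha\to L_\lambda$ be any morphism. The marker forces $h(0)=0$.

In the discrete case we show $h(\beta)\ge\min(\beta,\lambda)$ by induction. If $h(\beta)<\lambda$, then for every $\gamma<\beta$ the arrow $\gamma\to\beta$ gives $h(\gamma)<h(\beta)$, and the induction hypothesis gives $\gamma\le h(\gamma)$. Hence $h(\beta)\ge\beta$.

For $\beta\ge1$, the morphism $h$ restricts to a homomorphism $G_\beta\to G_{h(\beta)}$. This forces $h(\beta)\le\beta$, so $h(\beta)=\min(\beta,\lambda)$. Uniqueness of these homomorphisms then determines $h$ on vertices.

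In the topological case, each node $\gamma$ of $L_\lambda$ is the source of exactly one arrow, whose target is $\min(\gamma+1,\lambda)$. This determines $h$ at successor ordinals. Continuity determines it at limit ordinals, since $[0,\lambda]$ is Hausdorff.

In both cases the arrows and edges of $L_\lambda$ are determined by their endpoints, so $h$ is unique. For the same reason, a morphism $L_\mu\to L_\lambda$ is determined by its restriction to $D_\mu$. If $\mu\ge\lambda$, the morphism $D_\mu\to L_\lambda$ extends by sending loop to loop. ∎

### 4.2 Two reflective subcategories

Write $Q\preceq X$ if there is a morphism $Q\to X$. The *parity* of an ordinal $\omega\xi+n$, with $n<\omega$, is $n\bmod 2$.

For $i\in\{0,1\}$, let $\mathcal R_i\subseteq\mathcal P$ be the full subcategory of objects $X$ satisfying (R1), (R2) and (R3$_i$) below.

- **(R1)** Each test object has at most one morphism to $X$.

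Given (R1) and $D_\alpha\preceq X$, let $c_\alpha(X)$ be the image of the node $\alpha$. The nodes in the image of $D_\alpha$ are then the $c_\beta(X)$ with $\beta\le\alpha$. Morphisms between objects satisfying (R1) preserve the $c_\alpha$.

- **(R2)** If $1\le\beta<\gamma$, $D_\gamma\preceq X$ and $c_\beta(X)=c_\gamma(X)$, then $L_\beta\preceq X$.
- **(R3$_i$)** If $\alpha>0$ has parity $i$ and $D_\beta\preceq X$ for all $\beta<\alpha$, then $D_\alpha\preceq X$.

We shall use the following members of these subcategories.

- Every $L_\lambda$ lies in $\mathcal R_0\cap\mathcal R_1$, by Lemma 4.1.
- An object with no $\iota$-fixed marker receives no test object, so it lies in $\mathcal R_0\cap\mathcal R_1$. This includes $\emptyset$ and all representables $\mathsf S(x,-)$.
- $D_0\in\mathcal R_0$. Indeed, $D_0$ has no arrows, so the only morphism from a test object to $D_0$ is the identity.

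**Lemma 4.2.** *Each $\mathcal R_i$ is a reflective sub-$\mathcal V$-category of $\mathcal P$.*

*Proof.* Let $X=\lim X_k$ be a conical limit of objects of $\mathcal R_i$. It satisfies (R1). By uniqueness, a test object maps to $X$ exactly when it maps to every $X_k$. Conditions (R2) and (R3$_i$) follow.

Next let $X\in\mathcal R_i$ and let $W\in\mathcal V$ be nonempty. For a test object $Q$, the hom-object $\mathcal P(Q,X)$ is empty or a point. Hence $X^W$ satisfies (R1) and receives the same test objects as $X$. Evaluation at a point of $W$ is a morphism $X^W\to X$, so (R2) is inherited, as is (R3$_i$). For $W=\emptyset$ the cotensor is terminal.

Thus $\mathcal R_i$ is closed under limits and cotensors. By the adjoint functor theorem and the result of Kelly quoted in §2, it remains to verify the solution set condition.

Fix $X\in\mathcal P$ and an infinite cardinal $\kappa$ bounding its number of elements. Let $f:X\to Y$ with $Y\in\mathcal R_i$. We find a subobject $Y'\in\mathcal R_i$ of $Y$ that contains $\operatorname{im}f$ and has at most
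$$\kappa+\sum_{1\le\beta<\kappa^+}|L_\beta|$$
elements. There is only a set of such objects up to isomorphism, so this suffices.

Every subobject of $Y$ satisfies (R1). A subobject that receives the same test objects as $Y$ lies in $\mathcal R_i$.

*Case 1: $L_\beta\preceq Y$ for some $\beta<\kappa^+$.* Take $\beta$ least and put $Y'=\operatorname{im}f\cup\operatorname{im}L_\beta$. By Lemma 4.1 and minimality, every test object that maps to $Y$ maps to $L_\beta$, hence to $Y'$.

*Case 2: $D_\alpha\not\preceq Y$ for some $\alpha<\kappa^+$.* Take $\alpha$ least and put
$$Y'=\operatorname{im}f\cup\bigcup_{\beta<\alpha}\operatorname{im}D_\beta.\tag{4.1}$$
The test objects mapping to $Y$ are exactly the $D_\beta$ with $\beta<\alpha$, since $D_\alpha$ maps to all the others. These all map to $Y'$.

*Case 3: neither case applies.* By (R2), the nodes $c_\beta(Y)$ for $1\le\beta<\kappa^+$ are defined and distinct. Choose $\alpha<\kappa^+$ of parity $1-i$ with $c_\alpha(Y)\notin\operatorname{im}f\cup\{c_0(Y)\}$, and define $Y'$ by (4.1).

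Then $c_\alpha(Y)\notin Y'$, so the test objects mapping to $Y'$ are exactly the $D_\beta$ with $\beta<\alpha$. Condition (R2) holds vacuously. Condition (R3$_i$) could fail only at $\alpha$, which has the other parity. ∎

**Lemma 4.3.** *No $X\in\mathcal R_0\cap\mathcal R_1$ satisfies $D_0\preceq X\preceq L_\lambda$ for all $\lambda\ge1$.*

*Proof.* Suppose $X$ does. By (R3$_0$), (R3$_1$) and induction, every $c_\alpha(X)$ is defined. For $\alpha<\beta$, a morphism $X\to L_\beta$ sends $c_\alpha(X)$ to $\alpha$ and $c_\beta(X)$ to $\beta$. So $X$ has a proper class of distinct nodes, which is impossible. ∎

### 4.3 Failure of (a)–(e)

Put
$$\mathcal C=\mathcal R_0\times\mathcal R_1\subseteq[\mathsf S\sqcup\mathsf S,\mathcal V].$$
By Lemma 4.2, $\mathcal C$ is complete and cocomplete. It contains the representables, which form a finite subcategory of arities $\mathcal J$ with $\mathcal J^{op}=\mathsf S\sqcup\mathsf S$. The nerve functor is isomorphic to the displayed inclusion.

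Let $\mathsf I=\{0\cong1\}$ be the free isomorphism, and let $\mathsf S'$ be the quotient of $\mathsf S$ by $\iota=1$. Consider the finite pretheories
$$\mathcal T_1=\mathsf S\times\mathsf I,\qquad \mathcal T_2=\mathsf S'\sqcup\mathsf S,\qquad \mathcal T_3=\mathsf S'\times\mathsf I.$$

The restricted representables of $\mathcal T_1$ are the pairs $(\mathsf S(x,-),\mathsf S(x,-))$. Those of $\mathcal T_2$ are representable, except for one, which is $(D_0,\emptyset)$. All of these lie in $\mathcal C$, so $\mathcal T_1$ and $\mathcal T_2$ are theories.

There are morphisms $\mathcal T_1\to\mathcal T_3\leftarrow\mathcal T_2$, and each $B_\lambda=(L_\lambda,L_\lambda)$ is an algebra for all three pretheories. A $\mathcal T_1$-algebra structure on $(X_0,X_1)\in\mathcal C$ is an isomorphism $X_0\cong X_1$. Its existence forces $X_0\in\mathcal R_0\cap\mathcal R_1$.

**Property (a) fails.** A free $\mathcal T_1$-algebra $(X_0,X_1)$ on $(D_0,\emptyset)$ would map to every $B_\lambda$. Then $D_0\preceq X_0\preceq L_\lambda$ for all $\lambda$, contradicting Lemma 4.3.

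**Property (b) fails.** Suppose $\mathcal T_1\to\mathsf t\mathbb S$ is a universal arrow. The morphism $\mathcal T_1\to\operatorname{End}(B_\lambda)\cong\mathsf t\langle B_\lambda,B_\lambda\rangle$ induces a monad morphism $\mathbb S\to\langle B_\lambda,B_\lambda\rangle$. So every $B_\lambda$ is an $\mathbb S$-algebra. The free $\mathbb S$-algebra on $(D_0,\emptyset)$ therefore maps to every $B_\lambda$. It is also a $\mathcal T_1$-algebra, which contradicts Lemma 4.3.

**Properties (c), (d) and (e) fail.** We claim that no theory $\mathcal U$ both receives morphisms from $\mathcal T_1$ and $\mathcal T_2$ and has an algebra structure on every $B_\lambda$.

Suppose $\mathcal U$ does. Let $x$ be the object $\mathsf m$ in the first copy of $\mathsf S$. Since $\mathcal U$ is a theory, $\mathcal U(x,-)$ restricts to an object $(X_0,X_1)$ of $\mathcal C$.

- The morphism from $\mathcal T_1$ gives $X_0\in\mathcal R_0\cap\mathcal R_1$.
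- The morphism from $\mathcal T_2$ shows that the marker $1_x$ of $X_0$ is $\iota$-fixed, so $D_0\preceq X_0$.
- By the Yoneda lemma, the marker of $L_\lambda$ gives a morphism $\mathcal U(x,-)\to B_\lambda$, so $X_0\preceq L_\lambda$.

This contradicts Lemma 4.3 and proves the claim.

If $U^{\mathcal T_3}$ were tractable, $\operatorname{Str}U^{\mathcal T_3}$ would be such a theory $\mathcal U$. So would a reflection of $\mathcal T_3$ into theories, or a coproduct of $\mathcal T_1$ and $\mathcal T_2$ in theories, because each $\operatorname{End}(B_\lambda)$ is a theory. This completes the proofs of Theorem A and Theorem C(1). ∎

**Remark 4.4.** In each of the cartesian closed categories $\mathbf{Pos}$, $\mathbf{Cat}$ and $\mathbf{sSet}$, the discrete objects form a reflective exponential ideal. For these $\mathcal V$, the category $\mathcal C$ of the discrete case is therefore a reflective sub-$\mathcal V$-category of $[\mathsf S\sqcup\mathsf S,\mathcal V]$, and $\mathcal T_1$ remains a non-admissible theory. Hence Theorem A(2), restricted to any one of these bases, is already equivalent to WVP.

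### 4.4 Proof of Theorem C(2)

We use the familiar Burali-Forti argument that there is no initial complete join-semilattice with a unary operation; compare [JM].

Let $\mathcal J\subseteq\mathbf{Set}^4$ consist of the $(X_1,X_2,X_3,X_4)$ with $X_2=\emptyset$ or $X_3=\emptyset$. It contains the representables, so it is dense.

Let $\mathcal A$ be the category of quadruples equipped with a complete join-semilattice structure on $X_1$ and arbitrary functions
$$f:X_1\times X_2\to X_4,\qquad g:X_4\times X_3\to X_1.$$
Let $G:\mathcal A\to\mathbf{Set}^4$ be the forgetful functor. Writing $P$ for power set, the free objects on $(X_1,X_2,\emptyset,X_4)$ and on $(X_1,\emptyset,X_3,X_4)$ are, respectively,
$$(PX_1,\;X_2,\;\emptyset,\;X_4+PX_1\times X_2),\qquad (P(X_1+X_4\times X_3),\;\emptyset,\;X_3,\;X_4).$$
Thus the weights $\mathbf{Set}^4(J,G-)$ are representable, so $G$ is tractable and $\mathcal T=\operatorname{Str}G$ is a theory.

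The operations $f$, $g$ and all set-indexed joins have arities in $\mathcal J$. They therefore act on all $\mathcal T$-algebras and are preserved by homomorphisms.

Suppose there is a free $\mathcal T$-algebra on $(\emptyset,\{b\},\{c\},\emptyset)$. Define elements of it recursively by
$$x_\alpha=\bigvee_{\beta<\alpha}g(f(x_\beta,b),c).$$
For each $\lambda$, consider $([0,\lambda],\{b\},\{c\},[0,\lambda])\in\mathcal A$ with $f(\beta,b)=\beta$ and $g(\beta,c)=\min(\beta+1,\lambda)$. The induced homomorphism sends $x_\alpha$ to $\min(\alpha,\lambda)$. So the $x_\alpha$ are all distinct, a contradiction. ∎

## 5. Proof of Theorem B

By (F2), every morphism in $\mathcal E$ is an epimorphism [K80, 1.3].

Fix a pretheory $\mathcal T$. Choose a regular cardinal $\alpha$ such that the objects of $\mathcal J$, and the domains and codomains of the morphisms in $\Sigma$, are $\alpha$-bounded. Extend the nerve to $N:\mathcal X\to[\mathcal J^{op},\mathcal V]$. It has a left adjoint $N_!$, since $\mathcal X$ is cocomplete.

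Let $\mathcal K$ be the ordinary category of triples
$$Y=(F,A,\xi),\qquad F\in[\mathcal T,\mathcal V],\quad A\in\mathcal X,\quad \xi:\tau^*F\to NA.$$
A morphism $Y\to Y'$ is a pair $(f,g)$ with $\xi'\circ\tau^*f=Ng\circ\xi$. Since $\tau^*$ is cocontinuous, $\mathcal K$ has componentwise colimits.

Call a triple *good* if $\xi$ is invertible and $A\in\mathcal C$. The $\mathcal T$-algebras form the full subcategory of good triples with $\xi=1$. A *probe* of $Y$ is a morphism $(p,q):Y\to(F^\circ,A^\circ,\xi^\circ)$ to a good triple.

Call a morphism $Y\to Y'$ *anodyne* if every probe of $Y$ extends uniquely along it. Anodyne morphisms compose, and the colimit injections of a chain of anodyne morphisms are anodyne. We also have:

> $(*)$ Let $g:A\to A'$. If for every probe $(p,q)$ of $Y$ the map $q$ factors uniquely through $g$, then $(1,g):Y\to(F,A',Ng\circ\xi)$ is anodyne.

For $X\in\mathcal C$, the probes of $(0,X,!)$ are just the maps $X\to A^\circ$. An anodyne morphism from this triple to an algebra therefore gives a free algebra on $X$. Since $\mathcal C$ is closed under cotensors, Lemma 2.1 reduces the theorem to constructing such a morphism.

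### 5.1 Three anodyne constructions

**Step I: approximating an inverse of $\xi$.** Let $F'$ be the pushout of
$$F\longleftarrow\tau_!\tau^*F\xrightarrow{\ \tau_!\xi\ }\tau_!NA.$$
It is universal with maps $f:F\to F'$ and $d:NA\to\tau^*F'$ satisfying $d\xi=\tau^*f$. Let $A'$ be the pushout of
$$A\longleftarrow N_!NA\xrightarrow{\ N_!d\ }N_!\tau^*F'.$$
It is universal with maps $g:A\to A'$ and $\xi':\tau^*F'\to NA'$ satisfying $\xi'd=Ng$. Thus
$$d\xi=\tau^*f,\qquad \xi'd=Ng,\tag{5.1}$$
and $(f,g):Y\to(F',A',\xi')$ is a morphism.

This morphism is anodyne. An extension $(p',q')$ of a probe $(p,q)$ must satisfy
$$p'f=p,\qquad \tau^*p'\circ d=(\xi^\circ)^{-1}Nq.$$
These equations have a unique solution $p'$, because $(\xi^\circ)^{-1}Nq\circ\xi=\tau^*p$. The remaining requirements are
$$q'g=q,\qquad Nq'\circ\xi'=\xi^\circ\circ\tau^*p'.$$
They have a unique solution $q'$, because $\xi^\circ\circ\tau^*p'\circ d=Nq$.

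**Step II: approximating orthogonality to $\Sigma$.** Let $g:A\to A'$ be universal among morphisms equipped with maps $d_s:\mathcal X(B,A)\to\mathcal X(B',A')$, one for each $s:B\to B'$ in $\Sigma$, such that
$$d_s\circ\mathcal X(s,A)=\mathcal X(B',g),\qquad \mathcal X(s,A')\circ d_s=\mathcal X(B,g).\tag{5.2}$$
It exists: take $A+\coprod_s\mathcal X(B,A)\otimes B'$ and coequalize the transposes of these equations.

A map $q:A\to A^\circ$ with $A^\circ\in\mathcal C$ has exactly one such family, namely $\mathcal X(s,A^\circ)^{-1}\circ\mathcal X(B,q)$. So $q$ factors uniquely through $g$, and $(*)$ gives an anodyne morphism.

**Step III: reduction.** Call $Y$ *reduced* if it has the following property:

> If $e:P\to Q$ lies in $\mathcal E$, and $u:P\to A$ is such that $qu$ factors through $e$ for every probe $(p,q)$, then $u$ factors through $e$.

Given $Y$, let $e_0:A\to A^\flat$ be the wide pushout of all $\mathcal E$-morphisms out of $A$ through which the second component of every probe factors. Then $e_0\in\mathcal E$, and $(*)$ gives an anodyne morphism $Y\to Y^\flat=(F,A^\flat,Ne_0\circ\xi)$.

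The triple $Y^\flat$ is reduced. Given $e$ and $u:P\to A^\flat$ as above, push $e$ out along $u$ to obtain $e':A^\flat\to A'$ in $\mathcal E$ and $u':Q\to A'$. The second component of every probe of $Y^\flat$ factors through $e'$. Hence $e'e_0$ belongs to the family defining $e_0$, and there is $r$ with $re'e_0=e_0$. Since $e_0$ is epic, $re'=1$. Therefore $u=ru'e$.

We also need the following fact:

> $(**)$ If $Y$ is reduced and $(f,g):Y\to Y'$ is anodyne, then $g\in\mathcal M$.

To see this, factor $g=me$ with $e\in\mathcal E$ and $m\in\mathcal M$. The second component of every probe factors through $e$, so $1_A$ does too. Thus $e$ is split monic and epic, hence invertible.

### 5.2 Iteration

Define a chain $Y_\beta=(F_\beta,A_\beta,\xi_\beta)$ for $\beta\le\alpha$ as follows. Put $Y_0=(0,X,!)^\flat$. Obtain $Y_{\beta+1}$ from $Y_\beta$ by applying Steps I, II and III in turn. At a limit ordinal $\lambda$, put $Y_\lambda=(\operatorname{colim}_{\beta<\lambda}Y_\beta)^\flat$.

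All terms are reduced and all connecting morphisms are anodyne. Write $Y_\alpha=(F,A,\xi)$. In what follows, colimits range over $\beta<\alpha$.

We have $F=\operatorname{colim}F_\beta$, and $\operatorname{colim}A_\beta\to A$ lies in $\mathcal E$. By $(**)$, each $A_\beta\to A$ lies in $\mathcal M$. Hence, for every $\alpha$-bounded $B$,
$$\varepsilon_B:\operatorname{colim}\mathcal X(B,A_\beta)\longrightarrow\mathcal X(B,A)\quad\text{lies in }\mathcal E_{\mathcal V}.\tag{5.3}$$

We use an elementary observation. Let $\theta_\beta:P_\beta\to Q_\beta$ be a natural transformation of $\alpha$-chains. Suppose there are maps $d_\beta:Q_\beta\to P_{\beta+1}$ such that $d_\beta\theta_\beta$ and $\theta_{\beta+1}d_\beta$ are the connecting maps. Then $\operatorname{colim}\theta_\beta$ is invertible. Indeed, for $\beta<\gamma$,
$$d_\gamma Q_{\beta,\gamma}=d_\gamma\theta_\gamma P_{\beta+1,\gamma}d_\beta=P_{\beta+1,\gamma+1}d_\beta,$$
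so the $d_\beta$ induce a map of colimits, which is the inverse.

Equations (5.1) and (5.2) provide such maps $d_\beta$, after composing with the other steps from $Y_\beta$ to $Y_{\beta+1}$. Thus $\operatorname{colim}\xi_\beta$ is invertible, and so is
$$\sigma_s=\operatorname{colim}\mathcal X(s,A_\beta)\qquad(s\in\Sigma).$$
Since $\xi_J=\varepsilon_J\circ(\operatorname{colim}\xi_\beta)_J$, it follows from (5.3) that
$$\xi_J:FJ\to\mathcal X(J,A)\quad\text{lies in }\mathcal E_{\mathcal V}\text{ for every }J\in\mathcal J.\tag{5.4}$$

### 5.3 The free algebra

Call $\varepsilon:W\to W'$ in $\mathcal V$ a *cover* if $\varepsilon\otimes K\in\mathcal E$ for all $K\in\mathcal X$. By (F1), every member of $\mathcal E_{\mathcal V}$ is a cover, and covers are stable under $Z\otimes-$ for $Z\in\mathcal V$. Transposition gives two rules.

- **Cancellation.** Two maps $W'\to\mathcal X(K,A')$ that agree after precomposition with a cover are equal, because $\varepsilon\otimes K$ is epic.
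- **Descent.** A map $\varphi:W\to\mathcal X(K,A)$ factors through a cover $\varepsilon$ if $\mathcal X(K,q)\varphi$ does so for every probe $(p,q)$ of $Y_\alpha$. This holds because $Y_\alpha$ is reduced.

**The object $A$ lies in $\mathcal C$.** Let $s:B\to B'$ be in $\Sigma$, and put $\varphi=\varepsilon_{B'}\sigma_s^{-1}$. Then $\mathcal X(s,A)\varphi=\varepsilon_B$. For every probe,
$$\mathcal X(B',q)\varphi=\mathcal X(s,A^\circ)^{-1}\mathcal X(B,q)\,\varepsilon_B.$$
By descent, $\varphi=\psi\varepsilon_B$ for some $\psi$. Now
$$\mathcal X(s,A)\psi\varepsilon_B=\varepsilon_B,\qquad \psi\,\mathcal X(s,A)\,\varepsilon_{B'}=\psi\varepsilon_B\sigma_s=\varepsilon_{B'}.$$
By cancellation, $\psi$ is inverse to $\mathcal X(s,A)$.

Next let $s:B\to B'$ be in $\Sigma'$ and let $W\in\mathcal V$. Then $W\otimes s\in\mathcal E$. For any $u:W\otimes B\to A$ and any probe, $qu$ factors through $W\otimes s$, because $A^\circ\in\mathcal C$. Since $Y_\alpha$ is reduced, $u$ factors through $W\otimes s$. The factorization is unique because $W\otimes s$ is epic. By the Yoneda lemma, $\mathcal X(s,A)$ is invertible.

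**The object $A$ is an algebra.** Consider the composite
$$\varphi:\mathcal T(J,K)\otimes FJ\longrightarrow FK\xrightarrow{\ \xi_K\ }\mathcal X(K,A).$$
For any probe we have $\mathcal X(K,q)\xi_K=\xi^\circ_Kp_K$. By naturality of $p$, the map $\mathcal X(K,q)\varphi$ therefore factors through $1\otimes p_J$. Since
$$p_J=(\xi_J^\circ)^{-1}\mathcal X(J,q)\,\xi_J,$$
it factors through $1\otimes\xi_J$, which is a cover by (5.4). Descent gives maps
$$\mathcal T(J,K)\otimes\mathcal X(J,A)\longrightarrow\mathcal X(K,A)$$
that are compatible, via $\xi$, with the action on $F$.

We must check associativity, the unit law, and agreement along $\tau$ with the action on $NA$. Each is an equation between two maps of the form $Z\otimes\mathcal X(J,A)\to\mathcal X(K,A)$. Each holds after precomposition with $Z\otimes\xi_J$, because $F$ is a $\mathcal V$-functor and $\xi$ is $\mathcal V$-natural. So each holds by cancellation.

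We obtain $\bar F:\mathcal T\to\mathcal V$ with $\bar F\tau=NA$, and the $\xi_J$ form a $\mathcal V$-natural transformation $\bar\xi:F\to\bar F$.

**The morphism $(\bar\xi,1):Y_\alpha\to(\bar F,A,1)$ is anodyne.** The only possible extension of a probe $(p,q)$ is $(\bar p,q)$, where $\bar p_J=(\xi^\circ_J)^{-1}\mathcal X(J,q)$. It satisfies $\bar p_J\xi_J=p_J$.

Naturality of $\bar p$ is an equation between maps
$$\mathcal T(J,K)\otimes\mathcal X(J,A)\longrightarrow F^\circ K\cong\mathcal X(K,A^\circ).$$
It holds after precomposition with $1\otimes\xi_J$, by naturality of $p$. So it holds by cancellation.

We have constructed an anodyne morphism from $(0,X,!)$ to an algebra. This proves the main assertion of Theorem B. ∎

### 5.4 The special cases

Part 1 of Theorem B is the case $\Sigma=\Sigma'=\emptyset$. It contains (K3).

For part 2 we use the following facts from [LP22]; see also [FK] and [K82, §6.1]. Over a locally bounded $\mathcal V$, a locally bounded $\mathcal V$-category is complete, cocomplete and $\mathcal M$-wellpowered. It satisfies (F1) and (F2), and all its objects are bounded. Moreover, $[\mathfrak T,\mathcal V]$ is locally bounded for every small $\mathfrak T$. Part 2 follows at once.

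To recover (K4), and hence (K1), note that the $\Phi$-continuous functors in $\mathcal X=[\mathfrak T,\mathcal V]$ are the objects orthogonal to a class of morphisms $s$ with representable codomains. As in [K82, §6.3], factor each such $s$ as $me$ with $e\in\mathcal E$ and $m\in\mathcal M$. Since $\mathcal X(e,A)$ is monic, orthogonality to $s$ is equivalent to orthogonality to both $e$ and $m$. By wellpoweredness, the morphisms $m$ form a set $\Sigma$ up to isomorphism. The morphisms $e$ form a class $\Sigma'\subseteq\mathcal E$. So Theorem B applies.

## 6. An example outside the earlier criteria

Let $\mathcal V=\mathbf{Set}$, and suppose that Vopěnka's principle fails, as it does whenever $\delta$ is not Woodin. Then there are graphs $H_\kappa$, indexed by the infinite cardinals, with no homomorphism $H_\mu\to H_\kappa$ for $\mu\ne\kappa$. Let $K_\kappa$ be the complete loopless graph on $\kappa$ vertices.

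Let $\mathcal X=\mathbf{Quiv}\times\mathbf{Quiv}\times\mathbf{Set}$, where $\mathbf{Quiv}$ is the category of directed multigraphs. This is a presheaf category, and we give it the (epi, mono) factorization system.

Call $(X,Y,S)$ *wild* if there are maps $H_\kappa\to X$ and $K_\kappa\to Y$ for some $\kappa$. Let $\mathcal C$ consist of the objects that are not wild or have $|S|\le1$. It is the class orthogonal to the epimorphisms
$$(H_\kappa,K_\kappa,2)\longrightarrow(H_\kappa,K_\kappa,1).$$
Its reflector $R$ identifies all elements of $S$ in a wild object and changes nothing else.

The representables are not wild, so $\mathcal C$ has small subcategories of arities. By Theorem B, all of them are strongly amenable.

**Proposition 6.1.** *The category $\mathcal C$ has no small eleutheric subcategory of arities. It is not sketchable, and in particular not locally presentable.*

*Proof.* Let $\mathcal J\subseteq\mathcal C$ be small and dense. Each representable $y$ has the form $RZ$, where $Z$ is a colimit in $\mathcal X$ of objects of $\mathcal J$. Since $y$ is not wild, $Z\cong y$. So $y$ is a retract of an object of $\mathcal J$.

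It follows that $\mathcal J$ is dense in $\mathcal X$, and that any colimit in $\mathcal C$ preserved by all $\mathcal C(J,-)$ is a colimit in $\mathcal X$. Choose an infinite $\kappa$ larger than the cardinality of every object of $\mathcal J$.

Suppose $\mathcal J$ is eleutheric. Consider the functor $(X,Y,S)\mapsto R(H_\kappa,Y,2)$ on $\mathcal J$, and evaluate its left Kan extension at $(\emptyset,K_\kappa,\emptyset)$. Every $Y$ occurring in the defining colimit is loopless with fewer than $\kappa$ vertices, so $(H_\kappa,Y,2)$ is not wild. The colimit in $\mathcal X$ is therefore
$$(n\cdot H_\kappa,\;K_\kappa,\;n\cdot2),$$
where $n\ge1$ is the number of components of the indexing category. This object is not in $\mathcal C$, a contradiction.

Suppose $\mathcal C$ is sketchable. Taking $\mathcal J=\mathfrak T^{op}$, we may assume that a presheaf on $\mathcal J$ is a nerve whenever it sends to limits all small weighted colimits in $\mathcal J$ that are also colimits in $\mathcal C$. Put $P=(H_\kappa,K_\kappa,2)$. We show that $\mathcal X(j-,P)$ has this property.

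Write such a colimit as $J=RZ$, where $Z$ is the colimit in $\mathcal X$. We need $\mathcal X(J,P)\to\mathcal X(Z,P)$ to be bijective. This is clear if $Z$ is not wild.

If $Z$ is wild, both sets are empty. Otherwise there would be maps
$$(H_\mu,K_\mu)\longrightarrow(X,Y)\longrightarrow(H_\kappa,K_\kappa),$$
where $X$ and $Y$ are the first two components of both $Z$ and $J$. These force $\mu=\kappa$, and then $Y$ has at least $\kappa$ vertices, contrary to the choice of $\kappa$.

Thus $\mathcal X(j-,P)$ is the nerve of an object of $\mathcal C$. Since $\mathcal J$ is dense in $\mathcal X$, this gives $P\in\mathcal C$, a contradiction. ∎

## References

- **[AM]** N. Arkor, D. McDermott, *The nerve theorem for relative monads*, Theory Appl. Categ. 43 (2025), 403–454.
- **[AR88]** J. Adámek, J. Rosický, *Intersections of reflective subcategories*, Proc. Amer. Math. Soc. 103 (1988), 710–712.
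- **[AR94]** J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- **[ART]** J. Adámek, J. Rosický, V. Trnková, *Are all limit-closed subcategories of locally presentable categories reflective?*, Lecture Notes in Math. 1348 (1988), 1–18.
- **[BG]** J. Bourke, R. Garner, *Monads and theories*, Adv. Math. 351 (2019), 1024–1071.
- **[FK]** P. Freyd, G. M. Kelly, *Categories of continuous functors I*, J. Pure Appl. Algebra 2 (1972), 169–191.
- **[JM]** A. Joyal, I. Moerdijk, *Algebraic Set Theory*, Cambridge University Press, 1995.
- **[K80]** G. M. Kelly, *A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on*, Bull. Austral. Math. Soc. 22 (1980), 1–83.
- **[K82]** G. M. Kelly, *Basic Concepts of Enriched Category Theory*, Cambridge University Press, 1982.
- **[L26]** R. Lucyshyn-Wright, *Dual adjunctions between enriched algebraic categories*, arXiv:2608.18358.
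- **[LP]** R. Lucyshyn-Wright, J. Parker, *Enriched structure–semantics adjunctions and monad–theory equivalences for subcategories of arities*, arXiv:2305.07076. Numbering follows the version whose §2 summarizes the results.
- **[LP22]** R. Lucyshyn-Wright, J. Parker, *Locally bounded enriched categories*, Theory Appl. Categ. 38 (2022), 684–736.
- **[LP23]** R. Lucyshyn-Wright, J. Parker, *Diagrammatic presentations of enriched monads and varieties for a subcategory of arities*, Appl. Categ. Structures 31 (2023), Paper 40.
- **[P]** J. Parker, *Free algebras of topologically enriched multi-sorted equational theories*, arXiv:2308.04531.
- **[TAR]** V. Trnková, J. Adámek, J. Rosický, *Topological reflections revisited*, Proc. Amer. Math. Soc. 108 (1990), 605–612.
- **[W1]** T. M. Wilson, *Weak Vopěnka's Principle does not imply Vopěnka's Principle*, arXiv:1909.09333.
- **[W2]** T. M. Wilson, *The large cardinal strength of Weak Vopěnka's Principle*, arXiv:1907.00284.
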